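# Simultaneous conjugacy of permutations in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide whether two transitive $d$-tuples of permutations of $n$ points are simultaneously conjugate in deterministic time $O(dn+n\log^2 n)$. The previous worst-case bound was $O(n^2\log d/\log n+dn\log n)$. It follows that isomorphism of maps of unrestricted genus can be tested in time $O(n\log^2 n)$, which refutes a conjecture of Kawarabayashi, Mohar, Nedela and Zeman. For tuples that need not be transitive, we give a deterministic $O(dn^{3/2}\log n)$ algorithm and a Las Vegas algorithm with expected time $O(dn\log^2 n+n\log^4 n)$.

## 1. Introduction

Given tuples $(a_1,\dots,a_d)$ and $(b_1,\dots,b_d)$ of elements of $S_n$, the *simultaneous conjugacy problem* asks whether some $\tau\in S_n$ satisfies $b_j=\tau^{-1}a_j\tau$ for all $j$. In the *transitive* problem, each tuple generates a transitive group.

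### Previous results

Fontet [8] and Hoffmann [9] solved the problem in time $O(dn^2)$. Sridhar [13] claimed $O(dn\log(dn))$ for the transitive problem. Brodnik, Malnič and Požar [3] showed that his algorithm is incorrect. Their main theorem solves the transitive problem in
$$O(n^2\log d/\log n+dn\log n)\ \text{ time and }\ O(n^{3/2}+dn)\ \text{ space}.$$
To our knowledge, this is the best worst-case bound in the literature.

Faster algorithms are known under extra hypotheses.

- If some $a_j$ has $\lambda$ cycles, time $O((d+\lambda)n\log n)$ suffices, and $O(dn)$ suffices when $\lambda=1$ [3].
- Požar [11] gives a bound in terms of the depth of a Schreier tree. He obtains nearly linear time for small-base groups, and also when uniformly random group elements are supplied in advance.
- For maps on a fixed surface, Kawarabayashi, Mohar, Nedela and Zeman [10] give a linear-time algorithm. They conjecture [10, §1] that for unrestricted genus there is no $O(n^{2-\varepsilon})$ isomorphism test for any $\varepsilon>0$.

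Without transitivity, Brodnik, Malnič and Požar [4] obtained time $o(n^2)$ for fixed $d$, and asked whether $O(n^{2-\varepsilon})$ is possible.

### New results

**Theorem 1.** *The transitive simultaneous conjugacy problem can be solved deterministically in $O(dn+n\log^2 n)$ time and $O(dn+n\log n)$ space. Within these bounds one also finds a conjugating permutation, if one exists, and at most $\log_2 n$ generators of the centralizer of $\langle a_1,\dots,a_d\rangle$ in $S_n$.*

This improves the time bound of [3] for every $d\ge2$. It is linear in the input size when $d\ge\log^2 n$.

A map on a connected closed surface is given by three involutions acting transitively on its flags. An oriented map is given by two permutations acting transitively on its darts. In both cases, isomorphisms are exactly simultaneous conjugations [10, §2]. Theorem 1 therefore gives the following.

**Corollary 2.** *For maps of size $n$ and arbitrary genus, isomorphism can be tested, and generators of the automorphism group found, in deterministic time $O(n\log^2 n)$. In particular, the conjecture of [10] is false.*

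We also answer the question of [4].

**Theorem 3.** *For arbitrary tuples, simultaneous conjugacy can be decided, and a conjugating permutation found if one exists,*

*(a) deterministically in time $O(dn^{3/2}\log n)$;*

*(b) by a randomized algorithm that never errs, in expected time $O(dn\log^2 n+n\log^4 n)$ on every input.*

### Method and credits

As in [3], we repeatedly halve a set of candidate points using words that distinguish them. The bottleneck in [3] is evaluating a word of length up to order $n$ at every candidate.

The cube-doubling construction of Babai and Szemerédi [2], used for Schreier trees in [1], gives words that can be evaluated quickly. However, its usual analysis allows $\log|G|$ doublings for a group $G$, and $\log|G|$ can have order $n\log n$. Our main observation is that $\log n$ doublings suffice for this problem. At each step, either the image of the base point under the cube doubles, or a collision occurs. A collision is itself a distinguishing word that can be evaluated quickly.

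To apply this to a shrinking candidate set, we tile the domain by translates of that set, as in the usual test for a block of imprimitivity [12]. A sparse invariant subgraph then lets us avoid rechecking the input permutations after each halving.

Theorem 3(a) uses the division into small and large orbits from [4]. Theorem 3(b) uses random subproducts (see [6]) and a variant of the random cubes of Cooperman [5] and Dixon [7]. We prove the facts about these tools that we need.

## 2. Preliminaries

We use a RAM with words of $\Theta(\log(dn))$ bits, and store permutations as tables. We assume $n\ge2$ and write $\log$ for $\log_2$.

An *action* is a finite set $X$ with $d$ permutations named by the letters $a_1,\dots,a_d$. Words over $\Sigma=\{a_1^{\pm1},\dots,a_d^{\pm1}\}$ act on the right, $v\mapsto v^w$. We compute the tables of the inverse letters at the start. A *dart* is a pair $(v,s)\in X\times\Sigma$, regarded as an edge from $v$ to $v^s$.

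The two input tuples define actions $X$ and $Y$ of the same letters. A conjugating permutation is an *isomorphism*, that is, a bijection $\varphi:X\to Y$ with $\varphi(v^s)=\varphi(v)^s$ for all darts $(v,s)$. The centralizer in Theorem 1 is $\operatorname{Aut}(X)$.

We use two standard facts.

**Rigidity.** A map from a finite set to itself that commutes with a transitive permutation group is a permutation, because its image is invariant. It is determined by its value at one point.

**Codes.** Let $X$ be transitive and $x\in X$. Number the points by breadth-first search from $x$, trying $a_1,\dots,a_d$ in this order. Let $\operatorname{code}(X,x)$ be the list of the $d$ renumbered tables. It is computed in time $O(d|X|)$. An isomorphism $X\to Y$ with $x\mapsto y$ exists if and only if $\operatorname{code}(X,x)=\operatorname{code}(Y,y)$. In that case the two numberings give the isomorphism.

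### 2.1 The core

Call a dart $(v,a_j)$ *essential* if $v$ and $v^{a_j}$ lie in different orbits of $\langle a_1,\dots,a_{j-1}\rangle$. The *core* $K(X)$ consists of the essential darts and their reverses $(v^{a_j},a_j^{-1})$.

**Lemma 4.** *Let $X$ be transitive with $n$ points. Its core connects $X$, has at most $4n\log n$ darts, and can be computed in time $O(dn+n\log n)$. Every isomorphism $X\to Y$ maps $K(X)$ onto $K(Y)$.*

*Proof.* The last statement is immediate from the definition. By induction on $j$, the components of the graph formed by the essential darts with letters $a_1,\dots,a_j$ are the orbits of $\langle a_1,\dots,a_j\rangle$. Hence the core is connected.

The ends of an essential dart $(v,a_j)$ lie in two orbits that merge when $a_j$ is added. Charge the dart to the end in the smaller orbit, breaking ties arbitrarily. The orbit of that end at least doubles at stage $j$. Thus a point is charged in at most $\log n$ stages, and at most twice per stage. This gives at most $2n\log n$ essential darts.

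To compute the core, maintain an orbit label for each point. At stage $j$, first mark the essential darts in one scan. Then merge along them, always relabelling the smaller set. The scans cost $O(dn)$ and the relabelling costs $O(n\log n)$. ∎

We store the core both as a table indexed by darts and as a sorted list of letters at each point.

### 2.2 Tests

For a set $Z\subseteq X$, we use three kinds of *test* on points $z\in Z$. Here $w$ is a word and $s\in\Sigma$:
$$\text{(M)}\quad z^w\in Z,\qquad\qquad \text{(F)}\quad z^w=z,\qquad\qquad \text{(C)}\quad (z^w,s)\in K(X).$$
However $w$ and $s$ were chosen, the following holds.

> **Invariance.** If $\varphi:X\to Y$ is an isomorphism, then $z$ passes a test in $(X,Z)$ if and only if $\varphi(z)$ passes the same test in $(Y,\varphi(Z))$.

Let $p=|Z|$. A word is *short* if its length is at most $2n/p$. A test of kind (M) or (C) is *cheap* if $w$ is short. A test of kind (F) is *cheap* if $w$ is presented as the last member of a list of $O(\log p)$ words, each of which is either

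- a short word that maps $Z$ onto itself, or
- a product of $O(\log p)$ earlier members and their inverses.

All implied constants are absolute.

A short word can be evaluated on all of $Z$ in time $O(n)$. For kind (F), we tabulate the members of the list one after another as permutations of $Z$. So a cheap test can be evaluated on all of $Z$ in time
$$O(n\log n+p\log^2 n) \tag{1}$$
and space $O(n\log n)$.

A *cut* of $Z$ is a cheap test that some, but not all, points of $Z$ pass.

## 3. Isolating an orbit of the automorphism group

**Proposition 5.** *Let $X$ be a transitive action on $n$ points. In deterministic time $O(dn+n\log^2 n)$ and space $O(dn+n\log n)$, one can compute nonempty sets $X=Z_0\supset Z_1\supset\dots\supset Z_\ell$, and a cut of $Z_i$ for each $i<\ell$, such that:*

1. *$Z_{i+1}$ is one of the two parts into which the cut divides $Z_i$, and $|Z_{i+1}|\le|Z_i|/2$;*
2. *$Z_\ell$ is an orbit of $\operatorname{Aut}(X)$.*

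*One also obtains at most $\log n$ generators of $\operatorname{Aut}(X)$.*

The rest of this section proves the proposition.

First compute $K=K(X)$ and a spanning tree $T$ of $X$, stored as $2(n-1)$ darts. Set $Z=X$ and initialize a counter $J=1$. The counter is never reset.

The algorithm works in *rounds*. At the start of a round, put $p=|Z|$ and choose any $x\in Z$. Then perform Steps 1–5 below. **As soon as a cut is found, record it, replace $Z$ by the smaller of its two parts, and start a new round.** Ties are broken arbitrarily. If a round completes Step 5 without finding a cut, the algorithm stops.

### Step 1. Tile $X$ by translates of $Z$

We construct pairwise disjoint *tiles* $Z^{t_1},Z^{t_2},\dots$, where $t_1$ is the empty word. Traverse $T$ outward from $x$. Suppose the traversal meets a dart $(u,s)$ such that $u$ lies in a tile $Z^{t_i}$ and $u^s$ lies in no tile yet. Compute $Z^{t_is}$ from the table of $Z^{t_i}$.

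- If $Z^{t_is}$ is disjoint from all existing tiles, add it as a new tile, with word $t_is$.
- Otherwise it meets some tile $Z^{t_j}$. It is not contained in that tile, since it contains $u^s$. So test (M) with $w=t_ist_j^{-1}$ is a cut.

There are at most $n/p$ tiles, and $|t_i|\le i-1$. Hence all words $t_i$ and $t_ist_j^{-1}$ are short. We store the $t_i$ by parent pointers. Each translate costs $O(p)$, so this step takes time $O(n)$.

If no cut is found, every $v\in X$ has a unique expression $v=z^{t_i}$ with $z\in Z$. Write $\pi(v)=z$ and $\iota(v)=i$. We keep tables of $\pi$, of $\iota$, and of $(z,i)\mapsto z^{t_i}$.

The *bundle* $(i,s)$ is the set of $p$ darts $\{(z^{t_i},s):z\in Z\}$. Later steps use the following subroutine.

**Opening the bundle $(i,s)$.** Put $j=\iota(x^{t_is})$ and $h=t_ist_j^{-1}$. For $z\in Z$, we have $z^h\in Z$ exactly when $\iota(z^{t_is})=j$. This holds for $z=x$. If it fails for another $z$, then test (M) with word $h$ is a cut. Otherwise $h$ is a short word that permutes $Z$, and its table is given by
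$$z^h=\pi(z^{t_is}). \tag{2}$$
Opening a bundle takes time $O(p)$, apart from writing out the cut if there is one.

### Step 2. Build a cube

We construct words $g_1,g_2,\dots$ that permute $Z$, together with their tables on $Z$. Let $C_k$ be the family of $2^k$ formal products
$$g_k^{e_k}\cdots g_1^{e_1},\qquad e_1,\dots,e_k\in\{0,1\}.$$
Starting from $k=0$, we maintain the invariant
$$\text{the }2^k\text{ points }x^c,\ c\in C_k,\text{ are distinct.} \tag{3}$$
In particular, $k\le\log p$.

Compute
$$P=\{x^{c\,c'^{-1}}:c,c'\in C_k\}$$
as follows. Start with $Q=\{x\}$, and replace $Q$ by $Q\cup Q^g$ for $g=g_k,\dots,g_1,g_1^{-1},\dots,g_k^{-1}$ in turn. Record how each point is first reached. This gives a tree on $P$ rooted at $x$, of depth at most $2k$. For $z\in P$, the tree path to $z$ spells a product $r_z$ of at most $2k$ factors $g_i^{\pm1}$, with $x^{r_z}=z$. The product $r_x$ is empty.

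If $P=Z$, go to Step 3.

Otherwise $\pi^{-1}(P)$ is a nonempty proper subset of $X$. Scan $T$ to find a dart $(u,s)$ with $\pi(u)\in P$ and $y:=\pi(u^s)\notin P$. Open the bundle $(\iota(u),s)$. Unless this gives a cut, it gives a short word $h$ with $\pi(u)^h=y$, by (2). Put
$$g_{k+1}=r_{\pi(u)}\,h,\qquad\text{so that}\qquad x^{g_{k+1}}=y.$$
List the $2^k$ points $y^c$ for $c\in C_k$. None of them equals a point $x^{c'}$ with $c'\in C_k$, since that would give $y=x^{c'c^{-1}}\in P$. There are two cases.

- The points $y^c$ are distinct. Since $C_{k+1}=C_k\cup g_{k+1}C_k$, invariant (3) holds for $k+1$. Increase $k$ and repeat.
- We have $y^c=y^{c'}$ for two different members $c,c'$ of $C_k$. Then $cc'^{-1}$ fixes $y$, and by (3) it moves $x$. Test (F) with this word is a cut.

The test in the second case is cheap. Indeed, each $g_i$ is a product of $O(\log p)$ earlier $g_j^{\pm1}$ and one short word that permutes $Z$. The tests of kind (F) in the later steps are cheap for the same reason.

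One iteration takes time $O(n+(k+1)p)$. So Step 2 takes time $O(n\log n+p\log^2 n)$.

### Step 3. Construct a transitive group commuting with the cube

Now $P=Z$, so the group $R$ generated by $g_1,\dots,g_k$ on $Z$ is transitive. For $1\le i\le k$, define $\lambda_i:Z\to Z$ by
$$\lambda_i(z)=(x^{g_i})^{r_z}.$$
Each $\lambda_i$ is tabulated in time $O(p)$ along the tree from Step 2. Note that $\lambda_i(x)=x^{g_i}$.

Check that $\lambda_i(z^{g_j})=\lambda_i(z)^{g_j}$ for all $i,j\le k$ and $z\in Z$. This takes time $O(k^2p)$. If a check fails, put $z'=z^{g_j}$. The word $r_zg_jr_{z'}^{-1}$ then fixes $x$ and moves $x^{g_i}$, so it gives a cut of kind (F).

Otherwise each $\lambda_i$ commutes with $R$, and is a permutation by rigidity. Let $\Gamma=\langle\lambda_1,\dots,\lambda_k\rangle$. For $\gamma\in\Gamma$ we have
$$\gamma(x)^{g_i}=\gamma(x^{g_i})=\gamma(\lambda_i(x)).$$
So the $\Gamma$-orbit of $x$ is $R$-invariant. Hence **$\Gamma$ is transitive on $Z$.**

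In time $O((k+1)p)$, compute a second tree on $Z$, rooted at $x$, whose edges have the form $z\to\lambda_i(z)$. For any given $y\in Z$, we can now tabulate the permutation $r_y$ of $Z$ in time $O(p)$. To do so, apply the following identities along the second tree:
$$x^{r_y}=y,\qquad \lambda_i(z)^{r_y}=\lambda_i(z^{r_y}). \tag{4}$$

Finally, extend the action of $\Gamma$ from $Z$ to $X$ by setting $\gamma(z^{t_i})=\gamma(z)^{t_i}$. We say that $\Gamma$ *respects* a dart $(v,s)$ if $\gamma(v^s)=\gamma(v)^s$ for all $\gamma\in\Gamma$. The last two steps use a second subroutine.

**Certifying the bundle $(i,s)$.** Open the bundle. If this gives no cut, it gives $h=t_ist_j^{-1}$. Put $y=x^h$, tabulate $r_y$ by (4), and compare $h$ with $r_y$ on $Z$.

If they differ, then $hr_y^{-1}$ fixes $x$ and moves some point of $Z$, so it gives a cut of kind (F). If they agree, then $h$ commutes with $\Gamma$ on $Z$. For all $z\in Z$ and $\gamma\in\Gamma$ we then have
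$$\gamma(z^{t_is})=\gamma\big((z^h)^{t_j}\big)=\gamma(z^h)^{t_j}=\gamma(z)^{ht_j}=\gamma(z)^{t_is}=\gamma(z^{t_i})^s.$$
Thus, in time $O(p)$, we either detect a cut or establish that $\Gamma$ respects every dart of the bundle.

### Step 4. Certify the core

Within each tile, compare the sorted lists of core letters at its points. If two points of $Z^{t_i}$ disagree about a letter $s$, then test (C) with word $t_i$ and letter $s$ is a cut. Otherwise $K$ is a disjoint union of bundles. Certify each of them.

By Lemma 4, this step takes time $O(n+|K|)=O(n\log n)$.

### Step 5. Certify the remaining letters

While $J\le d$, certify the bundles $(i,a_J)$ for all tiles $i$. If none of them gives a cut, increase $J$ by one. Each attempt at a letter takes time $O(n)$.

### Correctness

Each cut at least halves $Z$ and leaves it nonempty. So there are at most $1+\log n$ rounds. Let $Z^*$, $x^*$ and $\Gamma^*$ be the set, base point and group of the last round.

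We claim that $\Gamma^*\le\operatorname{Aut}(X)$. This needs an argument, because a letter may have been certified in an earlier round, for a different group.

Fix $j\le d$, and consider the round in which $J$ was increased from $j$ to $j+1$. Let $Z\supseteq Z^*$ and $\Gamma$ be the set and group of that round. Then $\Gamma$ commutes with $a_j$ on $X$. That round and the last round both completed Step 4, so both $\Gamma$ and $\Gamma^*$ respect every dart of $K$.

Take $\gamma^*\in\Gamma^*$. Both $x^*$ and $\gamma^*(x^*)$ lie in $Z$, and $\Gamma$ is transitive on $Z$. So some $\gamma\in\Gamma$ agrees with $\gamma^*$ at $x^*$. If $\gamma$ and $\gamma^*$ agree at $v$ and $(v,s)\in K$, then
$$\gamma(v^s)=\gamma(v)^s=\gamma^*(v)^s=\gamma^*(v^s).$$
The core is connected and closed under reversal, so $\gamma^*=\gamma$. Hence $\gamma^*$ commutes with $a_j$, which proves the claim.

By invariance of tests and induction, every automorphism of $X$ preserves every $Z_i$, and in particular $Z^*=Z_\ell$. Since $\Gamma^*$ is transitive on $Z^*$, this set is an orbit of $\operatorname{Aut}(X)$. By rigidity, $\operatorname{Aut}(X)=\Gamma^*$. The extensions to $X$ of the last round's $\lambda_i$ are the required generators.

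### Complexity

Preprocessing takes time $O(dn+n\log n)$. Steps 1–4 of a round, together with writing out its cut, take time $O(n\log n+p\log^2 n)$. There are $O(\log n)$ rounds, and their values of $p$ sum to at most $2n$. These steps therefore cost $O(n\log^2 n)$ in total.

Over the whole run, Step 5 makes $d$ successful attempts, and at most one unsuccessful attempt per round. It costs $O(dn+n\log n)$.

The input, its inverses and the core occupy space $O(dn)$. The tables of one round occupy $O(n\log n)$. A recorded cut has size $O((n/p)\log p+\log^2 p)$. Since $p$ at least halves each time, these sizes sum to $O(n)$. This proves Proposition 5. ∎

## 4. Proof of Theorem 1

Apply Proposition 5 to $X$. This gives the generators of the centralizer.

Next compute $K(Y)$ and replay the cuts in $Y$. Put $Z'_0=Y$. Evaluate the $i$-th recorded test in $(Y,Z'_i)$, and let $Z'_{i+1}$ consist of the points with the same outcome as the points of $Z_{i+1}$. Answer "not conjugate" if either of the following happens:

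- a short word in the list of a test of kind (F) does not map $Z'_i$ onto itself;
- $|Z'_{i+1}|\ne|Z_{i+1}|$.

By Lemma 4 and (1), the replay takes time $O(dn+n\log^2 n)$ and space $O(dn+n\log n)$.

If the replay finishes, choose any $x\in Z_\ell$ and $y\in Z'_\ell$. If $\operatorname{code}(X,x)=\operatorname{code}(Y,y)$, output the resulting isomorphism. Otherwise answer "not conjugate".

Any isomorphism that is output is valid. Conversely, suppose $\varphi:X\to Y$ is an isomorphism. By invariance, $Z'_i=\varphi(Z_i)$ for every $i$, and the replay finishes. Both $x$ and $\varphi^{-1}(y)$ lie in the orbit $Z_\ell$, so some $\gamma\in\operatorname{Aut}(X)$ has $\gamma(x)=\varphi^{-1}(y)$. Then $\varphi\circ\gamma$ is an isomorphism taking $x$ to $y$, and the codes agree. ∎

## 5. Arbitrary tuples

In time $O(dn)$, split $X$ and $Y$ into their transitive constituents, which we call *components*. The actions are isomorphic exactly when each isomorphism type of component occurs equally often in both. We use two observations.

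**Sorting.** Given one code for each component, we can sort the codes in time $O(dn\log n)$, by merge sort within each component size.

**Comparing one component with all others.** There are at most $2n/m$ components of size $m$. By Theorem 1, we can find all components isomorphic to a given one, together with isomorphisms, in time
$$O(dn+n\log^2 n). \tag{5}$$

### 5.1 Proof of Theorem 3(a)

Put $\theta=\sqrt n\log n$. For each component of size $m\le\theta$, compute the lexicographically least of its $m$ codes in time $O(dm^2)$. This is a complete isomorphism invariant. Computing and sorting these invariants costs $O(dn\theta)$ in total.

There are at most $2n/\theta$ larger components. Classify them by applying (5) to each. The total time is
$$O\big(dn\theta+(n/\theta)(dn+n\log^2 n)\big)=O(dn^{3/2}\log n).\qquad∎$$

The rest of this section proves Theorem 3(b). The cuts in Section 3 depend on arbitrary choices, so isomorphic components may end with different codes. We will use shared random bits to make isomorphic components choose the same cuts.

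We assume that a uniformly random integer from a given range of size at most $n$ can be drawn in unit time. Put
$$L=\lceil\ln(100n)\rceil.$$

### 5.2 Random cubes

Let $H=\langle h_1,\dots,h_b\rangle$ be a transitive permutation group on a set $Z$ of size $p\le n$. A *random subproduct* of a list of group elements is their product in the given order, with each factor included independently with probability $1/2$.

Define $g_1,g_2,\dots\in H$ as follows. Given $g_1,\dots,g_k$, let $\mu_k$ be the distribution of their random subproduct. Toss a fair coin.

- On heads, let $g_{k+1}$ be a random subproduct of $h_1,\dots,h_b$.
- On tails, let $g_{k+1}=u^{-1}v$, where $u$ and $v$ are drawn independently from $\mu_k$.

Let $M_k=1/\|\mu_k\|^2$, where $\|\cdot\|$ is the Euclidean norm on $\mathbb R^H$.

**Lemma 6** (cf. [5, 7]). *There is an absolute integer constant $c$ such that, for $k=cL$, with probability at least $1-e^{-L}$,*
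$$M_k\ge0.98\,\min(|H|,2p). \tag{6}$$

*Proof.* Fix any $k$ and $g_1,\dots,g_k$, and write $\mu=\mu_k$ and $M=M_k$. Let $\mu g$ be the right translate of $\mu$ by $g$, and put
$$D(g)=\|\mu g-\mu\|/\|\mu\|.$$
Translations are isometries, so $D(g^{-1})=D(g)$ and $D(gg')\le D(g)+D(g')$.

Since $\mu_{k+1}=(\mu+\mu g_{k+1})/2$, we have
$$M_{k+1}=\frac{M}{1-D(g_{k+1})^2/4}\ge M. \tag{7}$$
The distribution $\rho$ of $u^{-1}v$ satisfies
$$\rho(g)=\langle\mu g,\mu\rangle=\frac{1-D(g)^2/2}{M}. \tag{8}$$

We claim that if $M<0.98|H|$, then $D(g_{k+1})>0.1$ with probability at least $1/20$.

Let $B_r=\{g\in H:D(g)\le r\}$. If $\rho(B_{0.1})\le0.9$, the tails case proves the claim. Otherwise (8) gives
$$|B_{0.1}|>0.9M,\qquad |B_{0.5}|\le 8M/7,\qquad |B_{0.2}|\le M/0.98<|H|.$$
If some $g$ had $0.2<D(g)\le0.4$, then $B_{0.1}$ and $gB_{0.1}$ would be disjoint subsets of $B_{0.5}$. This is impossible, since $1.8>8/7$. Hence $B_{0.2}$ is closed under multiplication, and so it is a proper subgroup of $H$.

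Let $h_i$ be the last generator outside this subgroup. Fix all choices in a random subproduct except the choice for $h_i$. The two possible results are $\alpha\beta$ and $\alpha h_i\beta$, with $\beta\in B_{0.2}$. They cannot both lie in $B_{0.2}$. So the heads case gives $D(g_{k+1})>0.2$ with overall probability at least $1/4$. This proves the claim.

Call a step *successful* if (6) already holds before it, or if it multiplies $M$ by at least $1+1/400$. By the claim and (7), each step is successful with conditional probability at least $1/20$. We have $M_0=1$ and
$$(1+1/400)^{401L}\ge e^L\ge2p,$$
so $401L$ successful steps guarantee (6). The number of successes in $cL$ steps stochastically dominates a binomial variable with parameters $cL$ and $1/20$. For large enough $c$, Chernoff's bound finishes the proof. ∎

### 5.3 Finding an element that fixes some points but not all

Fix $g_1,\dots,g_k$ with $k=cL$, given by their tables. Put $\Lambda=3L$. For $1\le i\le\Lambda p$, let $w_i=u_iv_i^{-1}$, where all $u_i$ and $v_i$ are drawn independently from $\mu_k$. Each $w_i$ is described by $2k$ random bits, and can be evaluated at one point in time $O(L)$.

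Let $f(w)$ be the number of fixed points of $w$ on $Z$ if $w\ne1$, and put $f(1)=0$. Call an index $i$ *good* if
$$\Lambda f(w_i)\ge i.$$
If $i$ is good, then $w_i$ fixes some but not all points of $Z$. If $H$ is regular, that is, if its point stabilizers are trivial, then no index is good.

We look for the least good index by the following *sampling search*.

> For $i=1,\dots,\Lambda p$, draw $m_i=\lceil L\Lambda p/i\rceil$ independent uniform points of $Z$. If $w_i$ fixes one of them, evaluate $w_i$ on all of $Z$, and stop if $i$ is good.

**Lemma 7.** *Assume that (6) holds.*

1. *If $H$ is not regular, the probability that no index is good is at most $e^{-L}$.*
2. *The probability that a good index exists and the search misses the least one is at most $e^{-L}$.*
3. *The expected work of the search up to and including the least good index, or on all indices if none is good, is $O(pL^4)$.*

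*Proof.* Let $w=uv^{-1}$ have the common distribution of the $w_i$. Write $f=f(w)$ and $q_i=\Pr(\Lambda f\ge i)$. Note that $\Pr(w=1)=1/M_k$.

(1) For each $z\in Z$, the points $z^u$ and $z^v$ are independent and identically distributed in a set of size $p$. So they coincide with probability at least $1/p$. The expected number of fixed points of $w$ is therefore at least $1$.

A transitive group that is not regular has order at least $2p$. So (6) gives
$$\mathbb E f\ge1-p/M_k\ge1-1/1.96>1/3.$$
Since $\Lambda f$ is an integer between $0$ and $\Lambda p$, we have $\sum_iq_i=\Lambda\,\mathbb E f\ge L$. By independence, the probability that no index is good is $\prod_i(1-q_i)\le e^{-L}$.

(2) Condition on all the $w_i$. At a good index $i$, the sample misses all fixed points with probability at most $(1-i/(\Lambda p))^{m_i}\le e^{-L}$.

(3) We have $m_i\le2L\Lambda p/i$, so $\sum_im_i=O(pL^3)$. Drawing the $w_i$ and evaluating them on the samples therefore costs $O(pL^4)$.

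A full evaluation costs $O(pL)$. At most one is made at a good index. The expected number made with $w_i=1$ is at most $\Lambda p/M_k=O(L)$, by (6) and $|H|\ge p$.

To count the other full evaluations, put
$$\sigma_i=\sum_{j<i}q_j=\mathbb E\min(\Lambda f,\,i-1)\ \ge\ \Lambda\,\mathbb E\big[f\,\mathbf 1_{\Lambda f<i}\big].$$
The probability that no index before $i$ is good is at most $e^{-\sigma_i}$. Consider the event that $w_i\ne1$, the index $i$ is not good, and its sample contains a fixed point. This event is independent of the earlier indices, and its probability is at most
$$\frac{m_i}{p}\,\mathbb E\big[f\,\mathbf 1_{\Lambda f<i}\big]\le\frac{2L\sigma_i}{i}.$$
Since $\sigma e^{-\sigma}\le1$, the expected number of these evaluations is at most $\sum_{i\le\Lambda p}2L/i=O(L^2)$. So all full evaluations together have expected cost $O(pL^3)$. ∎

### 5.4 Assigning a code to a component

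Let $U$ be a component with $m$ points. Start with $Z=U$, and repeat the following round, where $p=|Z|$.

**(A) Tile in a fixed order.** Start with the single tile $Z$ and the empty word $t_1$. Process the pairs $(i,j)$ in lexicographic order, where $i$ runs over the tiles as they are created and $1\le j\le d$. Colour each $z\in Z$ by the index of the tile containing $z^{t_ia_j}$, or by $0$ if there is no such tile.

- If more than one colour occurs, replace $Z$ by its smallest nonempty colour class, breaking ties by least colour. End the round.
- If the only colour is $0$, create the new tile $Z^{t_ia_j}$, with word $t_ia_j$.
- If the only colour is $i'>0$, append the permutation of $Z$ induced by $t_ia_jt_{i'}^{-1}$ to a list $h_1,h_2,\dots$.

This takes time $O(dm)$, and the tables in the list have total size at most $dm$.

Suppose all pairs are processed without ending the round. Then the letters permute the tiles. Hence any word that maps one point of $Z$ into $Z$ maps $Z$ onto itself. By Schreier's lemma, the list generates the group $H$ induced on $Z$ by the words that preserve $Z$. Since $U$ is transitive, $H$ is transitive on $Z$.

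We also have the following implication:
$$H\text{ is regular}\ \Longrightarrow\ \operatorname{code}(U,z)\text{ is the same for all }z\in Z. \tag{9}$$
Indeed, if $H$ is regular, a word that fixes one point of $Z$ fixes all of them. So for $x,y\in Z$, the rule $x^w\mapsto y^w$ is a well-defined automorphism of $U$.

**(B) Split by fixed points.** Construct $g_1,\dots,g_{cL}$ from the list as in §5.2. This takes time $O(dmL+pL^2)$. Run the sampling search.

- If it stops at a good index $i$, replace $Z$ by the smaller of the fixed set of $w_i$ and its complement in $Z$. In case of a tie, take the fixed set. End the round.
- If it finds no good index, halt and output $\operatorname{code}(U,z)$ for any $z\in Z$.

Every round but the last at least halves $Z$ and leaves it nonempty. So there are at most $1+\log m\le m$ rounds.

### 5.5 Proof of Theorem 3(b)

A *trial* applies §5.4 to every component of $X$ and of $Y$. The coin tosses defining the $g_i$ and the $w_i$ are read from **one shared random tape**, which every component reads from the beginning. The tape is generated as needed and stored. The sample points are drawn independently of the tape.

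For the analysis, define the *ideal run* of a component. It is the run of §5.4, except that each search is told to stop at the least good index, if there is one, even when the sample misses.

In the ideal run, the successive sets $Z$ and the positions read on the tape depend only on the tape and the action. They depend neither on the samples nor on the names of the points. By induction on rounds, every isomorphism between two components maps the final set of one ideal run onto the final set of the other.

Call a round of an ideal run *bad* if it reaches (B) and one of the following happens:

- (6) fails;
- (6) holds and $H$ is not regular, but no index is good;
- (6) holds, but the sample misses the least good index.

Within a single component, each round reads fresh bits. By Lemmas 6 and 7, a round is bad with probability at most $3e^{-L}$, conditionally on the earlier rounds of that component. There are at most $2n$ possible pairs of a component and a round number. By the union bound, which needs no independence between components, the probability that some round is bad is at most $6ne^{-L}\le0.06$.

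Suppose no round is bad. Then the actual runs coincide with the ideal runs, and every run ends with a regular $H$. By (9) and the correspondence between final sets,
$$\text{two components receive equal codes if and only if they are isomorphic.} \tag{10}$$

Let $W$ be the total work of the ideal runs, omitting the searches in rounds where (6) fails. Consider round $j=0,1,\dots$ of a component of size $m$. There $p\le m/2^j$. By Lemma 7, its expected contribution to $W$ is $O(dmL+2^{-j}mL^4)$. Summing over rounds and components gives $\mathbb E W\le W_0$, where
$$W_0=C\,(dn\log^2 n+n\log^4 n)$$
for an absolute constant $C$.

Abort a trial after $4W_0$ steps. By Markov's inequality, with probability at least $1-0.06-0.25>1/2$ the trial finishes and (10) holds.

It remains to make the answer certain. After a finished trial, sort the codes.

- If $X$ and $Y$ have the same multiset of codes, match components with equal codes and output the resulting isomorphism. This is always correct.
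- Otherwise, choose a code whose multiplicities in $X$ and $Y$ differ, and a component $U$ with that code. Use (5) to count deterministically the components isomorphic to $U$ in $X$ and in $Y$. If the counts differ, answer "not conjugate". This is also always correct.

If the trial was aborted, or if the two counts agree, start a new independent trial.

A finished trial satisfying (10) always produces an answer. So the expected number of trials is at most $2$. Each trial takes time $O(W_0)$, including sorting and verification. This proves Theorem 3(b). ∎

## 6. Remaining questions

For $d=o(\log n)$, Theorem 1 does not reach the bound $O(dn\log(dn))$ claimed in [13]. We also leave open whether the intransitive problem has a deterministic nearly linear algorithm.
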